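# A short proof of the Xu–Raginsky multi-cutset bound for distributed function computation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu and Raginsky bounded the time needed to compute a function over a network of noisy channels in terms of a sequence of disjoint cuts. Their proof simulates the network on a chain with self-loops and private randomness, then analyses the chain by d-separation. We give a short, self-contained proof that needs neither step. The information held jointly by *all* nodes beyond a cut satisfies Pascal's recursion, as an inequality, in the original network. The argument also strengthens the theorem: only edges that cross the cuts in the forward direction matter.

## 1. The theorem

We use the model of [1]. Logarithms are to base 2, and all spaces are standard Borel.

A network is a finite directed graph $(V,E)$ with $E\subseteq V\times V$. Each edge $e$ carries a memoryless channel $K_e$ with finite alphabets, and the channels are independent. Let $C_e$ be the capacity of $K_e$. Let $\eta_e\in[0,1]$ be its contraction coefficient, the least constant such that
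$$D(PK_e\|QK_e)\le \eta_e\,D(P\|Q)\quad\text{for all input laws }P,Q .$$

Node $v$ observes $W_v$. The law of $W=(W_v)_{v\in V}$ is arbitrary, and we write $W_S=(W_v)_{v\in S}$. In each of $T$ rounds, every node sends one symbol on each outgoing edge. That symbol is a function of the node's observation and of the symbols it received in earlier rounds. At the end, node $v$ uses its observation and received symbols to form an estimate $\hat Z_v$ of $Z=f(W)$.

Fix a distortion function $d$, an accuracy $\varepsilon\ge0$, and $\delta\in[0,1/2]$. The algorithm *succeeds* if $\mathbb P[d(Z,\hat Z_v)>\varepsilon]\le\delta$ for every $v$. For $S\subseteq V$ put
$$\lambda(S)=\mathbb E\,\sup_z\mathbb P[d(Z,z)\le\varepsilon\mid W_S],\qquad 
\ell(S)=(1-\delta)\log\frac1{\lambda(S)}-h_2(\delta),$$
where $h_2$ is the binary entropy. Write $B(s,k,q)=\binom sk q^k(1-q)^{s-k}$.

**Theorem.** Partition $V$ into nonempty sets $S_1,\dots,S_n$, with $n\ge2$, so that no edge goes from $S_i$ to $S_j$ when $j>i+1$. Suppose that for each $i$ at most $\Delta$ edges go from $S_i$ to $S_{i+1}$, and that these edges have $\eta_e\le\eta$ and $C_e\le C$. Here $\Delta\ge1$ and $0<\eta\le1$. Let $c$ be the total capacity of the edges from $S_1$ to $S_2$, and put
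$$q=1-(1-\eta)^\Delta,\qquad h=H(W_{S_1}\mid W_{V\setminus S_1}),\qquad \ell=\ell(V\setminus S_1).$$
Every successful $T$-round algorithm satisfies the following.

**(a)** We have
$$\ell\le h\,q\sum_{j=1}^{T-n+2}B(T-j,\,n-2,\,q)\qquad(\text{if }h<\infty),$$
$$\ell\le c\,q\sum_{j=1}^{T-n+2}j\,B(T-j-1,\,n-3,\,q)\qquad(\text{if }n\ge3).$$

**(b)** If $\ell>0$, then
$$T\ge n-2+\frac{\ell}{c}\qquad\text{and}\qquad
T\ge n-2+\frac{-\log\big(1-(\ell/h)^{1/(n-1)}\big)}{-\Delta\log(1-\eta)} .$$
The last fraction is read as $0$ if $h=\infty$ or $\eta=1$. For fixed $\ell/h\in(0,1)$, its numerator is asymptotic to $\log(n-1)-\log(1-\ell/h)$ as $n\to\infty$.

**(c)** If $n\ge4$ and $\dfrac{C|V|^2(n-3)^2}{4\eta}\,e^{-2\eta^2(n-3)}<\ell$, then
$$T>2+\frac{n-3}{2q}\ge 2+\frac{n-3}{2\Delta\eta}.$$

This contains the main theorem of Xu and Raginsky [1, Theorem 3], which is stated for the least successful $T$. They also forbid backward edges that skip a part. Their $\Delta$ counts forward edges together with backward edges and certain edges inside the parts, so it is an admissible value of ours. In a connected network with two-way links, the distance layers around an endpoint of a diameter give $n-1=\operatorname{diam}(V,E)$. This is how the theorem yields bounds in terms of the diameter.

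The condition $\ell>0$ in (b) is tacit in [1] and is necessary, since a constant function on a long path needs no communication. The excluded case $\eta=0$ is trivial: then $c=0$, and (5) below, with any $q>0$, gives $\ell\le0$.

## 2. Previous proofs and what is new

The only proof of the full theorem that I know is the original one [1] (see also [2]). It tracks the information held by one part $S_i$ at a time. A part also hears from its successor and from its own nodes. To handle this, the proof uses three tools:

1. A simulation of the network by a chain with self-loops, running a new class of randomized algorithms with private messages (Lemma 7 and Appendix A).
2. A d-separation analysis of the Bayesian network of that chain, with separate steps for the last, interior and second nodes (Lemma 8 and Appendix B).
3. Bounds on the contraction coefficient (Lemma 4) and on the capacity of a product channel.

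Short proofs are known for relaying a message along a one-way line. The recursion used below goes back to Rajagopalan and Schulman [3]. Ling and Scarlett [4, Proposition 1] give a concise version for binary symmetric channels, and Chen and Wang [5] treat erasure lines whose channel states are known to all nodes. These results do not cover general two-way networks.

The one-step contraction inequality in (1) below is due to Evans and Schulman [6]. Polyanskiy and Wu [7, Theorem 5] iterate it over sets of variables in a Bayesian network and bound the end-to-end contraction by a percolation probability. Unrolling the network in time and estimating that probability offers another route to the entropy bound in (a). As stated, their theorem does not give the capacity bound, which covers continuous observations and implies (c).

**What is new** here is the quantity being tracked. We pool everything known to $S_{i+1}\cup\dots\cup S_n$. Pooling one side of a single cut is the classical cut-set argument [8, 9]. We pool at every cut and compare neighbouring pools. This has two effects:

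- Backward and internal messages received by a pool are sent from inside it, so they add no information.
- Each pool knows the past of the next pool and all inputs to it, so ordinary data processing compares the two.

None of the three tools is then needed. We keep the Fano-type step of [1] and reprove it. The only outside facts used are the chain rule, data processing, and Hoeffding's inequality [10]:
$$\mathbb P[\mathrm{Bin}(s,q)\ge(q+a)s]\le e^{-2a^2s}\qquad(a\ge0).$$

## 3. The information bound

Let $S\supseteq R_1\supseteq\dots\supseteq R_m$ be nonempty sets of nodes, and let $D_i$ be the set of edges from $V\setminus R_i$ to $R_i$. Let $A_{i,t}$ be the record of all symbols received by nodes of $R_i$ in rounds $1,\dots,t$. Define
$$J(A)=I(W;A\mid W_S),\qquad F(i,t)=J(A_{i,t}),$$
$$h=H(W_{V\setminus S}\mid W_S),\qquad c=\sum_{e\in D_1}C_e .$$
Each $F(i,t)$ is finite because the alphabets are finite, and $F(i,0)=0$ for $i\geq1$.

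Toss independent coins with heads probability $q\in(0,1]$. Let $\tau_k$ be the time of the $k$-th head, with $\tau_0=0$.

**Proposition.** Suppose that $\prod_{e\in D_i}(1-\eta_e)\ge1-q$ for all $i$, and that for $i\ge2$ every edge of $D_i$ starts in $R_{i-1}$. Then
$$F(m,T)\le c\,\mathbb E(T-\tau_{m-1})_+,\qquad\text{and if }h<\infty,\qquad F(m,T)\le h\,\mathbb P[\tau_m\le T].$$

**Proof.** *One channel use.* Let $Y$ be the output of $K_e$ on input $X$. Let $A$ be finite-valued, with $Y$ independent of $(W,A)$ given $X$. Then
$$0\le J(A,Y)-J(A)\le\min\big\{C_e,\ \eta_e\,(J(A,X)-J(A))\big\}.\tag{1}$$
Indeed, by the chain rule the two differences are $I(W;Y\mid W_S,A)$ and $I(W;X\mid W_S,A)$. Conditionally on a value of $(W_S,A)$, the chain $W\to X\to Y$ is still Markov with channel $K_e$. Under this conditional law, $I(W;Y)\le I(X;Y)\le C_e$ and
$$I(W;Y)=\mathbb E\,D(P_{X|W}K_e\|P_XK_e)\le\eta_e\,\mathbb E\,D(P_{X|W}\|P_X)=\eta_e\,I(W;X).$$
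Averaging gives (1).

*One round.* Pass from $A_{i,t-1}$ to $A_{i,t}$ by appending, one at a time, the round-$t$ outputs of the edges that end in $R_i$. Let $A$ be the current record, and let $e$ be the next edge, with input $X$ and output $Y$. Inequality (1) applies because the channels are independent and memoryless.

If $e$ starts in $R_i$, then $X$ is a function of $(W_S,A)$, so by (1) appending $Y$ leaves $J$ unchanged. Otherwise $e\in D_i$, and $J$ grows by at most $C_e$. In particular,
$$F(1,t)\le ct.\tag{2}$$

Now put $M=F(i-1,t-1)$, with the convention $F(0,\cdot)=h$. If $h=\infty$, consider only $i\ge2$. At every stage of the round,
$$J(A)\le J(A,X)\le M.$$
For $i=1$ this holds because $J\le h$ always. For $i\ge2$, every edge that ends in $R_i$ starts in $R_{i-1}$. So $(W_S,A_{i-1,t-1})$ determines both $A_{i,t-1}$ and the round-$t$ inputs of all these edges. The pair $(A,X)$ is produced from these by fresh channel noise, and data processing gives $J(A,X)\le M$.

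Thus, for $e\in D_i$, inequality (1) gives
$$M-J(A,Y)\ge(1-\eta_e)\,(M-J(A)).$$
Over the whole round, the nonnegative gap $M-J(A)$ therefore keeps at least a fraction $1-q$ of its value. That is,
$$F(i,t)\le(1-q)\,F(i,t-1)+q\,F(i-1,t-1).\tag{3}$$

*Solving the recursion.* Conditioning on the first toss shows that, for $k\ge1$ and any function $g\ge0$,
$$\mathbb E\,g(t-\tau_k)=(1-q)\,\mathbb E\,g(t-1-\tau_k)+q\,\mathbb E\,g(t-1-\tau_{k-1}).$$
So $h\,\mathbb P[\tau_i\le t]$ satisfies (3) with equality for $i\ge1$, and it equals $h$ at $i=0$. Likewise $c\,\mathbb E(t-\tau_{i-1})_+$ satisfies (3) with equality for $i\ge2$, and at $i=1$ it equals the bound $ct$ of (2). Both are nonnegative at $t=0$. By induction on $t$, each is at least $F(i,t)$. ∎

## 4. Proof of the theorem

**Success requires information.** For a successful algorithm and any $v\in R_m$,
$$\ell(S)\le I(Z;\hat Z_v\mid W_S)\le F(m,T).\tag{4}$$
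The second inequality is data processing. For the first we follow [1, Lemma 1]. The middle term equals $D(P\|Q)$, where $P$ is the law of $(W_S,Z,\hat Z_v)$ and $Q$ draws $Z$ and $\hat Z_v$ independently from their conditional laws given $W_S$. The event $\{d(Z,\hat Z_v)\le\varepsilon\}$ has probability $a\ge1-\delta\ge\frac12$ under $P$, and probability $b\le\lambda(S)$ under $Q$. By data processing,
$$D(P\|Q)\ge a\log\frac ab+(1-a)\log\frac{1-a}{1-b}\ge a\log\frac1b-h_2(a)\ge\ell(S).$$

Now take $m=n-1$, $R_i=S_{i+1}\cup\dots\cup S_n$ and $S=R_1$. Then $D_i$ consists of the edges from $S_i$ to $S_{i+1}$, so the Proposition applies with $q=1-(1-\eta)^\Delta$. Together with (4), it gives
$$\ell\le c\,\mathbb E(T-\tau_{n-2})_+,\qquad\text{and if }h<\infty,\qquad \ell\le h\,\mathbb P[\tau_{n-1}\le T].\tag{5}$$
The three parts of the theorem are now statements about coin tosses.

**(a)** Substitute $\mathbb P[\tau_k=s]=q\,B(s-1,k-1,q)$, valid for $s\ge k\ge1$, into (5). Use $s=T-j+1$ in the entropy bound and $s=T-j$ in the capacity bound.

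**(b)** Put $r=T-n+2$. Since $\tau_{n-2}\ge n-2$, (5) gives $0<\ell\le c\,r_+$. Hence $r\ge1$ and $r\ge\ell/c$.

The time $\tau_{n-1}$ is a sum of $n-1$ independent geometric waiting times, each at least $1$. If the sum is at most $T$, then each is at most $r$. So for finite $h$,
$$\ell\le h\big(1-(1-q)^r\big)^{n-1}=h\big(1-(1-\eta)^{\Delta r}\big)^{n-1}.$$
Solving for $r$ gives the second bound. For fixed $p=\ell/h\in(0,1)$ we have $1-p^{1/(n-1)}\sim\ln(1/p)/(n-1)$. The numerator is therefore $\log(n-1)+O(1)$, which gives the asymptotic form.

**(c)** Put $k=n-3$ and $s=T-2$, and note that $\eta\le q\le\Delta\eta$. The hypothesis forces $\ell>0$, so $s\ge k\ge1$ by (b). Suppose that $s\le k/(2q)$.

The variable $(T-\tau_{n-2})_+$ is at most $s$. It vanishes unless the first $s$ tosses contain at least $k$ heads. Since $k\ge2qs$, Hoeffding's inequality bounds the probability of this by $e^{-2q^2s}\le e^{-2\eta^2k}$. Also $c\le C|S_1||S_2|\le C|V|^2/4$. So (5) gives
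$$\ell\le c\,s\,e^{-2\eta^2k}\le\frac{C|V|^2k}{8\eta}\,e^{-2\eta^2k},$$
contradicting the hypothesis. Hence $T-2>k/(2q)\ge k/(2\Delta\eta)$. ∎

## 5. Further consequences

**The single-cut theorems.** The other two theorems of [1] are the case $m=1$ of the Proposition, combined with (4). Taking $R_1=S$ gives $\ell(S)\le T\sum_{e\in D_1}C_e$, which is [1, Theorem 1]. Taking $R_1=\{v\}\subseteq S$ gives
$$\ell(S)\le\big(1-(1-\eta)^{\Delta T}\big)\,H(W_{V\setminus S}\mid W_S),$$
where $\Delta$ is the in-degree of $v$ and $\eta$ bounds the coefficients of its incoming edges. This is [1, Theorem 2].

**Smaller constants.** For the partitions used in the corollaries of [1], counting only forward edges changes $\Delta$ as follows.

| Network of diameter $n-1$ | $\Delta$ in [1] | $\Delta$ here |
|---|---|---|
| Two-way chain | $2$ | $1$ |
| Ring | $4$ | $2$ |
| Square grid | $2(n-1)$ | $n-1$ |
| $d$-regular tree | $d$ | $1$ |

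**Sharpness.** The entropy bound of the Proposition is attained. Take a path $0\to1\to\dots\to m$ with $R_i=\{i,\dots,m\}$ and $S=R_1$. Let each edge be a ternary erasure channel that delivers its input with probability $q$, so that $\eta_e=q$. Let $W_0$ be a fair bit and let the other observations be constant. Each node sends the bit once it knows it, and a blank until then. Node $m$ learns the bit at a time that is distributed as $\tau_m$ and is independent of the bit. Hence $F(m,T)=\mathbb P[\tau_m\le T]$, with $h=1$.
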